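\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Mloc}{\mathbb M^{\rm loc}_K(G,\{\mu\})}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CX}{\mathcal X}
\newcommand{\ff}{\mathbf f}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Good and semi-stable local models]{Good and semi-stable local models via fixed points and divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to He, Pappas and Rapoport, of the tame local models with good, resp.\ semi-stable, reduction. The hypothesis $p\neq2$ is not needed. We also give a short proof that the models do not depend on auxiliary choices.
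\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local model of the modular curve is $\mathbb P^1_{\mathbb Z_p}$ when the level is prime to $p$. At level $\Gamma_0(p)$ it is the blow-up of $\mathbb P^1_{\mathbb Z_p}$ in a closed point. The first scheme is smooth and the second is semi-stable. For other Shimura varieties with parahoric level such mild singularities are rare, and He, Pappas and Rapoport \cite{HPR} determined when they occur. The purpose of this paper is to give a simpler proof of their result.

Let $F$ be a finite extension of $\mathbb Q_p$. An \emph{LM triple} $(G,\{\mu\},K)$ consists of a connected reductive $F$-group, a geometric conjugacy class of minuscule cocharacters, and a parahoric subgroup. We call it \emph{tame} if $G$ splits over a tamely ramified extension. Let $E$ be the reflex field. The local model $\Mloc$ of a tame triple is the base change to $O_E$ of the Pappas--Zhu model \cite{PZ} of a $z$-extension of $G_\ad$. Here are the three main theorems of \cite{HPR}, without their assumption $p\ne 2$. The first is a preliminary, on which our proof of the classification does not depend.

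\begin{theorem}\label{indep}
The local model of a tame LM triple does not depend on the choices in its construction. Its generic fiber is the flag variety of type $\{\mu\}$, and its geometric special fiber is the reduced $\{\mu\}$-admissible locus.
\end{theorem}

The statements about the fibers come from \cite{PZ}. Independence can now also be approached through the $v$-sheaf theory of \cite{AGLR}; our argument is elementary.

\begin{theorem}\label{good}
Let $(G,\{\mu\},K)$ be a tame LM triple. Assume that $G_\ad$ is $F$-simple, that $G_\ad\otimes_F\breve F$ is a product of absolutely simple groups, and that $\mu_\ad$ is non-trivial. Then $\Mloc$ is smooth over $O_E$ exactly when $K$ is hyperspecial or the triple is of exotic good reduction type.
\end{theorem}

\emph{Exotic good reduction type} means that $p\ne2$ and that the adjoint triple comes from a group $\Res_{F'/F}G'$, with $F'/F$ unramified, in one of two ways.
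\begin{enumerate}
\item $G'$ is a unitary group in at least $3$ variables for a ramified quadratic extension of $F'$, with uniformizer $\varpi$. Each component $\mu_\varphi$, for $\varphi\colon F'\to\ov F$, is trivial or equals $(1,0,\dots,0)$ for one of the two extensions of $\varphi$. The group $K$ is the parahoric stabilizer of a lattice $N$ which is modular ($N^\vee=\varpi^{-1}N$) or almost modular ($N\subset N^\vee\subset^1\varpi^{-1}N$).
\item $G'$ is an orthogonal group in $2n\geq6$ variables. Each $\mu_\varphi$ is trivial or a half-spin coweight, and $K$ is the parahoric stabilizer of a lattice with $N\subset^1N^\vee$.
\end{enumerate}

\begin{theorem}\label{ss}
Let $(G,\{\mu\},K)$ be a tame LM triple with $G$ adjoint and absolutely simple. Let $\tilde K$ be the set of nodes of the local Dynkin diagram of $G\otimes_F\breve F$ given by the vertices of the facet of $K$. Then $\Mloc$ is semi-stable and not smooth exactly when $G\otimes_F\breve F$ is split and, up to automorphisms of the diagram, the data occur in the following table.
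\begin{center}\upshape
\begin{tabular}{|c|l|c|c|l|}
\hline
 & Type & $\mu$ & $\tilde K$ & Found by\\ \hline
(S1) & $A_{n-1}$, $n\ge2$ & $\omega_1^\vee$ & $\#\tilde K\ge2$ & Drinfeld\\
(S2) & $A_{n-1}$, $n\ge4$ & any $\omega_i^\vee$ & $\{0,1\}$ & G\"ortz\\
(S3) & $B_n$, $n\ge3$ & $\omega_1^\vee$ & $\{0,n\}$ & He--Pappas--Rapoport\\
(S4) & $C_n$, $n\ge2$ & $\omega_n^\vee$ & $\{0,1\}$ & Genestier--Tilouine\\
(S5) & $D_n$, $n\ge4$ & $\omega_1^\vee$ & $\{0,n\}$ & Faltings\\
(S6) & $D_n$, $n\ge5$ & $\omega_n^\vee$ & $\{0,1\}$ & He--Pappas--Rapoport\\ \hline
\end{tabular}
\end{center}
\end{theorem}

This is \cite[Thm.~5.6]{HPR}. If one only assumes that $G_\ad$ is absolutely simple, one must add that $E/E_\ad$ is unramified, because a ramified base change of a non-smooth model is never regular.

The proof in \cite{HPR} enumerates the triples whose special fiber has few components. It then discards candidates using Poincar\'e polynomials, Kumar's criterion, pattern avoidance, and results on singularities of Schubert varieties, among them the triality case of Haines and Richarz \cite{HR}. The survivors are treated one by one with equations. At special level, the smooth loci of Schubert varieties have since been studied by Besson and Hong \cite{BH} and, uniformly, by Pappas and Zhou \cite{PZhou}. We know of no other proof of the whole classification.

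We work with the total space of the model. If it is semi-stable, three short arguments give the following.
\begin{itemize}
\item The torus fixed points of the generic fiber specialize to distinct smooth points. This excludes all ramified pairs $(G,\mu)$ except the exotic ones.
\item The indicator function of each component of the special fiber, viewed as a function on the Weyl orbit of $\mu$, is affine linear.
\item Reflection in a root which is not a root of $K$ changes the component.
\end{itemize}
The table then comes from asking when a minuscule weight takes only two values on the Weyl orbit of $\mu$. For the converse we recognize the local model by its divisorial valuations. In all of (S2)--(S6) it is the blow-up of the hyperspecial model in one smooth center, as for the modular curve.

No result of \cite{HPR} is used. On local models we use only the general properties from \cite{PZ} listed in \S\ref{props}. Since we argue on the total space, we do not recover the by-product \cite[Cor.~1.4]{HPR} on pseudo semi-stable reduction.

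Several ingredients have antecedents. The inequality in the proof of Proposition \ref{affine} is the component count property (CCP) of \cite[\S6]{HPR}, obtained there from Poincar\'e duality. The divisor theorem of Pappas and Rapoport \cite{PR2}, which we do not need, relates linear functions on the Weyl orbit to vertical Cartier divisors. Proposition \ref{fixed} is an elementary relative of the weight multiplicity criterion in \cite{HR}, and rests on the familiar regularity of fixed point schemes, cf.\ \cite{Fo}. The use of torus-stable curves goes back to Carrell and Peterson \cite{Car}. Blowing up Schubert varieties in the special fiber of the hyperspecial model is an idea of Genestier \cite{Ge}. Lemma \ref{proj} is the argument of Matsusaka and Mumford \cite{MM}, and the proof of Theorem \ref{indep} was suggested by the non-archimedean Calabi theorem of Yuan and Zhang \cite{YZ}.

The paper is organized as follows. Section \ref{s:LM} recalls local models and proves Theorem \ref{indep}. Section \ref{s:statement} reduces Theorems \ref{good} and \ref{ss} to one statement over $\breve F$. Sections \ref{s:fixed} and \ref{s:CCP} contain the three arguments above. Sections \ref{s:one} and \ref{s:other} prove the two implications.

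\smallskip
\noindent{\bf Notation:} We write $\breve F$ for the completed maximal unramified extension of $F$, and $k$ for its residue field. \emph{Semi-stable} means regular, with special fiber a reduced normal crossings divisor; this includes smooth. Coordinates and numberings for root systems are those of \cite{Bou}.

\section{Local models}\label{s:LM}

Smoothness and semi-stability can be tested over $O_{\breve E}$. From now on, unless stated otherwise, we make this base change and write $F,E$ for $\breve F,\breve E$. We assume that $G$ is adjoint and tame. Put $O=O_E$, and let $\pi,\varpi$ be uniformizers of $F,E$. We denote the local model by $M$, its special fiber by $\ov M$, and the parahoric group scheme of $K$ by $\CG$.

\subsection{Weyl group notation}
The group $G$ is quasi-split. Let $L$ be its splitting field and $\gamma$ a generator of $\Gamma={\rm Gal}(L/F)$. Choose a maximal split torus $S$ whose apartment contains the facet $\ff$ of $K$. It extends to a split torus in $\CG$, also denoted $S$. Let $T=Z_G(S)$, and let $W_0\subset W$ be the relative and absolute Weyl groups. Take $\mu\in X_*(T)$ dominant for a Borel subgroup defined over $F$.

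The coinvariants $X_*(T)_\Gamma$ form a lattice in $V=X_*(S)_{\mathbb R}$. Write $\bar\nu$ for the image of $\nu\in X_*(T)$, and put
\[
\Lambda=W_0\bar\mu\subset V.
\]
A special vertex identifies the apartment with $V$. The element $t^\lambda$ of the Iwahori--Weyl group $\tilde W=X_*(T)_\Gamma\rtimes W_0$ acts by $z\mapsto z-\lambda$. Up to positive factors, the affine roots are the functions $a+n$ with $a\in\Sigma$ and $n\in\mathbb Z$, for a reduced root system $\Sigma$ \cite[1.7]{Ti}. Let $\Sigma_K$ be the set of $a\in\Sigma$ which are constant and integral on $\ff$, and let $W_K\subset W_0$ be its Weyl group. Fix an alcove containing $\ff$ in its closure. If $G$ is simple, the Dynkin diagram of $\Sigma_K$ is the complement of $\tilde K$, and
\begin{equation}\label{rank}
\#\tilde K=1+\dim V^{W_K}.
\end{equation}

Let $X$ be the flag variety of type $\{\mu\}$ over $E$. No root is trivial on $S$, so the geometric $S$-fixed points of $X$ are the $T$-fixed points $x_\nu\in X(L)$, $\nu\in W\mu$. The tangent weights at $x_\nu$ are the roots $\alpha$ with $\langle\alpha,\nu\rangle=1$. For $\nu\in W_0\mu$ we have $x_\nu\in X(E)$.

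\subsection{The admissible locus}\label{adm}
The construction of \cite{PZ} extends $\CG$ to a group scheme $\underline\CG$ over $O_F[u]$. Reduction modulo $\pi$ gives a group $G^\flat$ over $k((u))$ with the same apartment and affine roots, and a parahoric subgroup $K^\flat$ with the same facet. The two parahoric group schemes have the same special fiber $\CG_k$, compatibly with $S$ and the root subgroups.

Let $\CF$ be the partial affine flag variety of $G^\flat_{\rm sc}$ whose $k$-points are the facets conjugate to $t^{\bar\mu}\ff$. It is the relevant reduced connected component of the flag variety of any $z$-extension \cite[\S6]{PR1}. Its $S$-fixed points are the facets lying in the apartment. Put $y_\lambda=t^\lambda\ff$. We use the following standard consequences of the Bruhat decomposition, cf.\ \cite[\S8]{PR1}.

The Iwahori orbits in $\CF$ are affine spaces. Exactly one of them is a point, denoted $\tau$, and $\tau$ lies in the closure of every orbit. For $G$ simple, $\#\tilde K$ of them have dimension one. If an affine root $b$ is negative on a facet $y\in\CF$ of the apartment, then the orbit of $y$ under the affine root group $U_b$ is an affine line, with point at infinity $s_by$.

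For $\lambda\in\Lambda$, let $D_\lambda$ be the closure of $K^\flat y_\lambda$. These varieties all have the same dimension, and $D_\lambda=D_{\lambda'}$ if and only if $\lambda'\in W_K\lambda$, cf.\ \cite[\S1]{HY}. Their reduced union is the admissible locus. It has
\[
r=\#(W_K\backslash\Lambda)
\]
irreducible components, and all of them contain $\tau$.

\subsection{Pappas--Zhu local models}\label{props}
Whatever choices are made, $M$ has the following properties.
\begin{enumerate}
\item[(M1)] $M$ is normal, flat and projective over $O$. It carries an action of $\CG_O$, and its generic fiber is $X$.
\item[(M2)] $\ov M$ is $\CG_k$-equivariantly isomorphic to the reduced scheme $\bigcup_{\lambda\in\Lambda}D_\lambda$, and each $D_\lambda$ is normal.
\item[(M3)] For $\nu\in W\mu$, the point $x_\nu$ specializes to $y_{\bar\nu}$.
\item[(M4)] Let $G$ be split and let $K$ lie in a hyperspecial subgroup $\CG_0(O)$. Then the identity of $X$ extends to a morphism from $M$ to the corresponding flag scheme $\CX$ of $\CG_0$.
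\end{enumerate}
Properties (M1) and (M2) are \cite[Thms.~9.1, 9.3]{PZ}, applied to the $z$-extension. Property (M3) is the computation in the affine Grassmannian of $T$ which gives the easy inclusion in (M2); see \cite[\S9.2]{PZ} and \cite[\S3]{Zhu}. The morphism in (M4) is induced by $\underline\CG\to\underline\CG_0$.

\subsection{Comparison of models}
A \emph{model} is a normal flat projective $O$-scheme with generic fiber $X$. The local rings at the generic points of its special fiber are discrete valuation rings of the function field $E(X)$; we call them its \emph{valuation rings}. Two models with the same valuation rings \emph{agree in codimension one}: they share an open subscheme whose complement has codimension at least two in each. If $M\to Y$ is a morphism of models, then every valuation ring of $Y$ is one of $M$.

\begin{lemma}\label{orbit}
Let $Y$ be a model to which the action of $\CG_O$ extends, and let $\nu\in W_0\mu$. Suppose that the $\CG_k$-orbit of the specialization of $x_\nu$ is dense in a component $D$ of $Y_k$. Then $D$ and $D_{\bar\nu}$ define the same valuation ring.
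\end{lemma}

\begin{proof}
The orbit map $\CG_O\to Y$ of $x_\nu$ is dominant and sends the generic point $\eta$ of $\CG_k$ to that of $D$. Hence the valuation ring of $D$ is $E(X)\cap\mathcal O_{\CG_O,\eta}$. By (M2) and (M3), the same reasoning applies to $D_{\bar\nu}\subset M$.
\end{proof}

\begin{lemma}\label{proj}
Let $Y$ be a regular model which agrees with $M$ in codimension one. Let $H$ be ample on $M$, and let $H_Y$ be the line bundle on $Y$ which equals $H$ on the common open subscheme. Let $q'\colon M\to B$ and $q\colon Y\to B$ be morphisms of projective $O$-schemes which coincide on $X$. Then
\[
M=\Proj_B\bigoplus\nolimits_{l\ge0}q_*H_Y^{l}.
\]
\end{lemma}

\begin{proof}
By normality $q_*H_Y^l=q'_*H^l$, and $H$ is ample relative to $q'$.
\end{proof}

\subsection{Proof of Theorem \ref{indep}}
Let $M,M'$ come from two sets of choices. We show that the identity of $X$ extends to an isomorphism $M\simeq M'$, which is then equivariant. This says that the closure of the diagonal of $X$ projects isomorphically to $M$ and to $M'$, so it can indeed be checked over $\breve F$. Conjugating the choices by an element of $K$ does not change the model. We may therefore assume that both use the same torus $S$. By Lemma \ref{orbit}, the two models agree in codimension one, with $D_\lambda$ corresponding to $D'_\lambda$.

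We first choose polarizations. The adjoint action on ${\rm Lie}\,\underline\CG$ maps $M$ to a Grassmannian of lattices. Let $H$ be the pull-back of the Pl\"ucker bundle, and define $H'$ likewise. On $X$, both are the homogeneous bundle $\omega_X^{-2}$. On $\ov M$, the map sends a facet to the Lie algebra of its parahoric group, so it is injective on $S$-fixed points. It is therefore finite on $\ov M$. Indeed, otherwise the closed set of points with infinite fiber would contain a fixed point, and that fiber would contain two fixed points. Hence $H$ is ample.

The scheme $\ov M$, with $H|_{\ov M}$ and the labelled components $D_\lambda$, is defined in terms of $G^\flat$ and the identification of apartments. Now $G^\flat$ is the pinned quasi-split group with the based root datum and $\Gamma$-action of $G$, and the apartments are identified by means of a pinning of $G$. Changing the pinning changes this identification by an element of $\tilde W$, which lifts to $G^\flat(k((u)))$. Thus the polarized special fibers of $M$ and $M'$ are isomorphic, compatibly with the labels.

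Number the components $D_1,\dots,D_r$. On the common open subscheme, $H'=H(\sum c_iD_i)$ with $c_i\in\mathbb Z$. Since $\sum D_i={\rm div}(\varpi)$, we may assume $\min c_i=0$. Then
\[
R_l:=H^0(M,H^l)\subset R'_l:=H^0(M',H'^l).
\]
Let $D\subset M$ and $D'\subset M'$ be the reduced unions of the components with $c_i=0$. A section in $R_l$ vanishes on $D$ if and only if it vanishes on $D'$. For $l\gg0$, the map $R_l\to H^0(D,H^l)$ is surjective, so we obtain an injection $H^0(D,H^l)\to H^0(D',H'^l)$. The dimensions are equal, so this is a bijection. Hence some section in $R_l$ generates $H'^l$ at the point $\tau'\in D'$. But $\tau'$ lies on every $D'_j$, and if $c_j>0$ then all of $R_l$ vanishes on $D'_j$. So all $c_j$ are zero, and $M=\Proj\bigoplus R_l=M'$. \qed

\section{Statement of the result over $\breve F$}\label{s:statement}

From now on $G$ is adjoint and absolutely simple, and $\mu\ne0$. We prove the following.

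\begin{theorem}\label{main}
The model $M$ is semi-stable if and only if $G$ is split and the triple is of type {\rm(S1)--(S6)}, or the triple is one of the following.
\begin{enumerate}
\item[(G0)] $G$ is split and $K$ is hyperspecial.
\item[(G1)] $G$ has type ${}^2A_{2n-1}$, $n\ge2$, $\mu\in\{\omega_1^\vee,\omega_{2n-1}^\vee\}$, and $K$ is special.
\item[(G2)] $G$ has type ${}^2D_{n+1}$, $n\ge3$, $\mu\in\{\omega_n^\vee,\omega_{n+1}^\vee\}$, and $K$ is special.
\item[(G3)] $G$ has type ${}^2A_{2n}$, $n\ge1$, $\mu\in\{\omega_1^\vee,\omega_{2n}^\vee\}$, and $K$ is the special parahoric attached to an almost modular lattice.
\end{enumerate}
It is smooth exactly in the cases {\rm(G0)--(G3)}.
\end{theorem}

\subsection{Deduction of Theorems \ref{good} and \ref{ss}}
Theorem \ref{ss} follows at once, since $M=\Spec O$ when $\mu=0$.

For Theorem \ref{good}, let $F$ be finite over $\mathbb Q_p$ again. The hypotheses give $G_\ad=\Res_{F'/F}G'$ with $F'/F$ unramified and $G'$ absolutely simple. By (M2), the geometric special fiber is the product of those attached to the factors of $G_\ad\otimes_F\breve F$. So the model is smooth if and only if each factor with $\mu_\varphi\neq0$ is of type (G0)--(G3). Frobenius permutes the factors and their parahorics transitively, so type (G0) means that $K$ is hyperspecial. In the other types the local Dynkin diagram is $B$-$C_n$, $C$-$B_n$ or $C$-$BC_n$. Frobenius over $F'$ fixes a special node, and hence acts trivially on the diagram. By the tables in \cite[\S4]{Ti}, $G'$ is then the adjoint group of a quasi-split ramified unitary or orthogonal group, and the special vertices in (G1)--(G3) are those of the lattices in the definition of exotic type. Conversely, the factors of an exotic triple with $\mu_\varphi\ne0$ are of type (G1)--(G3). \qed

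\subsection{The root systems in {\rm(G1)} and {\rm(G2)}}\label{roots}
For these groups, $\Sigma$ consists of the sums of the $\Gamma$-orbits of absolute roots, cf.\ \cite{Ha}. In (G1), $\Sigma$ has type $B_n$ and $\Lambda=\{\pm e_i\}$. In (G2), $\Sigma$ has type $C_n$ and $\Lambda=\{\frac12(\pm1,\dots,\pm1)\}$. In both cases the $\Gamma$-fixed roots give the short roots of $\Sigma$, and these span $V^*$. We see that if $G$ is split, or if $(G,\mu)$ is as in (G1) or (G2), then
\begin{equation}\label{min}
E=L,\qquad W\mu=W_0\mu,\qquad \langle a,\lambda\rangle\in\{0,\pm1\}\quad\text{for }a\in\Sigma,\ \lambda\in\Lambda.
\end{equation}

\section{Fixed points}\label{s:fixed}

In Sections \ref{s:fixed}--\ref{s:one} we assume that $M$ is semi-stable. The components of $\ov M$ are normal, so the crossings are strict: at a closed point, local equations of the components through it form part of a regular system of parameters.

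Let $y\in\ov M$ be an $S$-fixed point. As $M$ is normal, $y$ has an $S$-stable affine neighborhood $\Spec A$ \cite[Cor.~3.11]{Su}. The ring $A$ is graded by $X^*(S)$. The maximal ideal $\mathfrak m$ of $y$ and the ideals of the components are homogeneous. In particular, each component through $y$ has a homogeneous local equation at $y$.

\begin{proposition}\label{fixed}
The map $\nu\mapsto y_{\bar\nu}$ is a bijection from $W\mu$ onto the set of $S$-fixed points in the smooth locus of $\ov M$. The weights of $S$ on $T_{x_\nu}X$ and on $T_{y_{\bar\nu}}\ov M$ are the same.
\end{proposition}

\begin{proof}
Let $y$ be a fixed point. Choose homogeneous regular parameters $z_0,\dots,z_d$ at $y$ such that $\varpi$ is a unit times $z_0\cdots z_s$. If $s=0$, take $z_0=\varpi$. The fixed subscheme is cut out by the ideal $J$ generated by the homogeneous elements of non-zero weight. Let $J'\subset J$ be generated by the $z_i$ of non-zero weight. Each ring $A/(J'+\mathfrak m^l)$ is concentrated in weight zero, so $J_{\mathfrak m}=J'_{\mathfrak m}$ by Krull's theorem. Thus $R=(A/J)_{\mathfrak m}$ is a regular local ring, with parameters the $z_i$ of weight zero.

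Suppose that $y$ is a smooth point of $\ov M$, or that $y$ is the specialization of some $x_\nu$. In either case $\varpi\ne0$ in $R$. Then $z_0,\dots,z_s$ all have weight zero, and the domain $R$ is flat over $O$. Since $X^S$ is finite, $\dim R=1$. Therefore $s=0$, so $y$ is a smooth point, and $\varpi$ is a uniformizer of $R$. As $O$ is complete with the same residue field, $R=O$. Hence exactly one $x_\nu$ specializes to $y$. By (M3), this proves the first assertion.

The relative tangent bundle along the section $\Spec R$ is a graded free $O$-module. This proves the second assertion.
\end{proof}

\begin{corollary}\label{ram}
If $G$ is not split, then $(G,\mu)$ is as in {\rm(G1)}, {\rm(G2)} or {\rm(G3)}.
\end{corollary}

\begin{proof}
Suppose that an absolute root $\alpha\ne\gamma\alpha$ satisfies $\langle\alpha,\mu\rangle=\langle\gamma\alpha,\mu\rangle=1$. Then $\mu-\alpha^\vee$ and $\mu-\gamma\alpha^\vee$ are distinct elements of $W\mu$ with the same image in $V$. This contradicts Proposition \ref{fixed}. Such a root exists in every case not listed in the corollary:
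\[
\begin{array}{lll}
{}^2A_m, & \mu=\omega_i^\vee,\ 1<i<m: & \alpha=\alpha_1+\dots+\alpha_{m-1};\\
{}^2D_{n+1}, & \mu=\omega_1^\vee: & \alpha=\alpha_1+\dots+\alpha_n;\\
{}^3D_4, & \mu=\omega_i^\vee,\ i=1,3,4: & \alpha=\alpha_i+\alpha_2+\gamma^{-1}\alpha_i;\\
{}^2E_6, & \mu=\omega_1^\vee,\ \omega_6^\vee: & \alpha=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5+\alpha_6.
\end{array}
\]
Since $\Gamma$ is cyclic, there are no further cases.
\end{proof}

\begin{corollary}\label{odd}
If $(G,\mu)$ is as in {\rm(G3)}, then so is $K$.
\end{corollary}

\begin{proof}
Here $p\neq2$ by tameness, and $X=\mathbb P^{2n}$. The torus $S$ has weights $0,\pm a_1,\dots,\pm a_n$ on the hermitian space. Let $x_\nu$ be the fixed point given by the weight $0$. Then $\gamma\nu=-\nu$, so $\bar\nu=0$. The point $y_0=\ff$ is fixed by $K^\flat$ and hence equals $\tau$. By Proposition \ref{fixed}, $\tau$ is a smooth point of $\ov M$, with tangent weights $\pm a_i$.

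In particular $r=1$, so $W_K$ is transitive on $\Lambda=\{\pm e_1,\dots,\pm e_n\}$. The affine Weyl group has type $\tilde C_n$. If $\tilde K$ contains a node $i$ with $0<i<n$, then $W_K$ preserves $\{\pm e_1,\dots,\pm e_i\}$. If $\tilde K=\{0,n\}$, it preserves $\{e_1,\dots,e_n\}$. So $K$ is special, and belongs to a self-dual or an almost modular lattice.

In the self-dual case, the reductive quotient of $\CG_k$ is ${\rm SO}_{2n+1}$, which has $a_1$ as a root. It acts on the semisimplification of $T_\tau\ov M$. A vector of weight $a_1$ is killed by the root vectors for $a_1$ and $-a_1$, since neither $2a_1$ nor $0$ is a weight. But their bracket acts on it by $\langle a_1,a_1^\vee\rangle=2\neq0$, a contradiction.
\end{proof}

\section{Semi-stable reduction and the CCP condition}\label{s:CCP}

\subsection{Vertical divisors}

\begin{proposition}\label{affine}
We have $r=\#\tilde K$. Every $W_K$-invariant function $\Lambda\to\mathbb R$ extends uniquely to a $W_K$-invariant affine function on $V$.
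\end{proposition}

\begin{proof}
Consider $\mathbb Q$-divisors on the regular scheme $M$, modulo those of degree zero on all curves in $\ov M$. Since $\ov M$ is paved by affine spaces, its Chow group of $1$-cycles is generated by the closures of the one-dimensional cells \cite[Ex.~1.9.1]{Fu}. So this space of divisor classes has dimension at most $\#\tilde K$.

Let $H$ be ample and let $D_1,\dots,D_r$ be the components of $\ov M$. Suppose that the class of $cH+\sum c_iD_i$ is zero. Its degree on the specialization of a curve in $X$ is a positive multiple of $c$, so $c=0$. Subtracting a multiple of $\sum D_i={\rm div}(\varpi)$ and renumbering, we may assume $c_1=\min c_i=0$. Choose an irreducible curve in $D_1$ which passes through $\tau$ and is contained in no other component. Every $D_j$ with $j\ne1$ has positive degree on it, so all $c_j$ vanish. Hence the classes of $H,D_1,\dots,D_r$ span a space of dimension $r$, and $r\le\#\tilde K$.

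On the other hand, $\Lambda$ spans $V$ affinely, because $V$ is an irreducible $W_0$-module and $\bar\mu\ne0$. So restriction from invariant affine functions on $V$ to invariant functions on $\Lambda$ is injective. By \eqref{rank} its source has dimension $\#\tilde K$, and its target has dimension $r$. It is therefore bijective.
\end{proof}

\subsection{Invariant curves}
Assume now that $G$ is split or that $(G,\mu)$ is as in (G1) or (G2), so that \eqref{min} holds. For every $a\in\Sigma$ there is $\lambda\in\Lambda$ with $\langle a,\lambda\rangle=1$, since $\Lambda$ spans $V$ and is stable under $s_a$.

\begin{proposition}\label{edge}
Let $a\in\Sigma\setminus\Sigma_K$ and $\lambda\in\Lambda$ with $\langle a,\lambda\rangle=1$. Put $\lambda'=s_a\lambda=\lambda-a^\vee$.

{\rm a)} We have $\lambda'\notin W_K\lambda$.

{\rm b)} If $G$ is not split, then $a$ does not come from a $\Gamma$-fixed absolute root.
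\end{proposition}

\begin{proof}
a) Let $b=a+n$ be the affine root with $0<b<1$ on $\ff$, and put $b'=1-b$. The groups $U_b,U_{b'}$ lie in $K^\flat$. We have $b<0$ on $y_\lambda$ and $b'<0$ on $y_{\lambda'}$. This gives affine lines
\[
C=U_b\,y_\lambda\subset D_\lambda,\qquad C'=U_{b'}\,y_{\lambda'}\subset D_{\lambda'},
\]
whose coordinates $c,c'$ have opposite non-zero $S$-weights. Each line lies in an open $K^\flat$-orbit of $\ov M$, and so meets only one component. Both $s_bt^\lambda$ and $s_{b'}t^{\lambda'}$ act on the apartment by
\[
z\longmapsto z-\bigl(\lambda'+b(z)a^\vee\bigr).
\]
Hence $C$ and $C'$ have the same point at infinity, say $y$.

Let $z$ be the barycenter of $\ff$. The vector $\lambda'+b(z)a^\vee$ lies strictly between $\lambda'$ and $\lambda$, so it is shorter than the elements of $\Lambda$. Thus $y$ is not of the form $y_{\lambda''}$ with $\lambda''\in\Lambda$. By Proposition \ref{fixed} and \eqref{min}, $y$ is a singular point of $\ov M$. So it lies on at least two components.

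Let $f$ be a homogeneous local equation of a component $D$ through $y$. If $D\ne D_\lambda$, then $f|_C$ is non-zero and vanishes at infinity, so it is a constant times $c^{-m}$ with $m>0$. If $D\neq D_{\lambda'}$, the same holds on $C'$. These cannot both happen, since $c$ and $c'$ have opposite weights. Hence $D_\lambda$ and $D_{\lambda'}$ are the only components through $y$, and they must be distinct.

b) Suppose that $a$ comes from a $\Gamma$-fixed root $\alpha$. Lift $\lambda$ to $\nu\in W_0\mu$ and put $\nu'=s_\alpha\nu$. The rank one subgroup of $\alpha$ is split over $F$, and $b+b'=1$. So, for a suitable homomorphism ${\rm SL}_2\to G$, the root subgroups of $\CG$ for $\pm\alpha$ are parametrized over $O_F$ by
\[
u(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad u'(c')=\begin{pmatrix}1&0\\ \pi c'&1\end{pmatrix}.
\]
Define $\phi,\phi'\colon\mathbb A^1_O\to M$ by $\phi(c)=u(c)x_\nu$ and $\phi'(c')=u'(c')x_{\nu'}$. By (M3), their special fibers parametrize $C$ and $C'$. Their generic fibers are the two standard charts of the projective line ${\rm SL}_2\cdot x_\nu$, with $\phi(c)=\phi'(c')$ when $\pi cc'=1$.

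Let $f$ be a homogeneous local equation of $D_{\lambda'}$ at $y$. By a), $f$ is a unit at the generic point of $C$. By homogeneity, $f\circ\phi=\epsilon c^{-m}$ with $\epsilon\in O^\times$ and $m\in\mathbb Z$. Hence $f\circ\phi'=\epsilon\pi^mc'^m$. But $f/\varpi$ is a unit at the generic point of $C'$, so $\pi^m/\varpi\in O^\times$. This is impossible, as $E=L$ is ramified over $F$.
\end{proof}

\section{Proof of one implication in Theorem \ref{main}}\label{s:one}

We show that a triple with semi-stable model is on the list. By Corollaries \ref{ram} and \ref{odd}, we may assume that Proposition \ref{edge} applies. If $a\notin\Sigma_K$, then by Propositions \ref{edge} a) and \ref{affine} some invariant affine function separates $\lambda$ from $\lambda-a^\vee$. Hence
\begin{equation}\label{levi}
\Sigma_K=\{a\in\Sigma\mid\langle\chi,a^\vee\rangle=0\text{ for all }\chi\in(V^*)^{W_K}\}.
\end{equation}

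\subsection{Irreducible cases}
If $r=1$, then $V^{W_K}=0$ by Proposition \ref{affine} and \eqref{rank}. The same holds if $G$ is not split, since $\Sigma_K$ then spans $V^*$ by Proposition \ref{edge} b) and \S\ref{roots}. In both situations \eqref{levi} gives $\Sigma_K=\Sigma$. So $K$ is special, and we are in case (G0), (G1) or (G2).

\subsection{Reducible cases}
Let $G$ be split, $\mu=\omega_i^\vee$ and $r\ge2$. For a non-empty proper $W_K$-stable subset $P\subset\Lambda$, let $\chi_P\ne0$ be the linear part of the affine extension of its indicator function. Every coroot is a difference of two elements of $\Lambda$, so $\chi_P$ takes only the values $0,\pm1$ on coroots. Thus $\chi_P$ is conjugate to a minuscule fundamental weight $\omega_j$. Its maximum and minimum on $\Lambda$ differ by $1$. With $w_0$ the longest element of $W$, this means
\[
\langle\omega_j,\ \omega_i^\vee-w_0\omega_i^\vee\rangle=1.
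\]
The left side is $\min(i,j,n-i,n-j)$ in type $A_{n-1}$. It is $2$ in type $E_6$ and $3$ in type $E_7$. In type $D_n$ it is $2$ if $i=j=1$, and at least $\lfloor(n-1)/2\rfloor$ if $i,j\ge n-1$.

Type $A_{n-1}$ with $i\in\{1,n-1\}$ is case (S1). In type $D_4$ we may assume $i=1$, by triality. Two possibilities remain.
\begin{enumerate}
\item[(i)] The type is $A_{n-1}$ with $1<i<n-1$, or $C_n$, or $D_n$ with $n\ge5$ and $i\geq n-1$. Each $\chi_P$ has the form $\pm e_l$.
\item[(ii)] The type is $B_n$ or $D_n$, and $i=1$. Each $\chi_P$ has the form $\frac12(\pm e_1\pm\dots\pm e_n)$.
\end{enumerate}
In neither case can a sum of two weights of the given form have that form again. If $r\ge3$, two distinct orbits $P,P'$ would give $\chi_{P\cup P'}=\chi_P+\chi_{P'}$. So $\#\tilde K=r=2$. By \eqref{levi}, $\Sigma_K$ is then the set of roots orthogonal to a single $\chi=\chi_P$. In particular, $\tilde K$ contains each node whose root is not orthogonal to $\chi$.

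In case (i), with $\chi=\pm e_l$, this gives $\tilde K=\{l-1,l\}$. In type $A_{n-1}$, where indices are taken modulo $n$, this is (S2). In types $C_n$ and $D_n$, the system $\Sigma_K$ is irreducible, of type $C_{n-1}$ or $D_{n-1}$. So the complement of $\tilde K$ is connected, which forces $l\in\{1,n\}$. These are (S4) and (S6).

In case (ii), the roots $e_1\pm e_2$ are not both orthogonal to $\chi$, so $\tilde K$ meets $\{0,1\}$. Likewise $\tilde K$ contains $n$ in type $B_n$, and meets $\{n-1,n\}$ in type $D_n$. These are (S3) and (S5). \qed

\section{Proof of the other implication of Theorem \ref{main}}\label{s:other}

We show that $M$ is smooth in cases (G0)--(G3) and semi-stable in cases (S1)--(S6). In the latter cases $r\ge2$, so $\ov M$ is singular at $\tau$.

\subsection{The cases {\rm(G0)}, {\rm(G1)}, {\rm(G2)}}
Here $r=1$. Take the special vertex $\ff$ as origin. By \eqref{min}, there is $\lambda\in\Lambda$ such that $y_\lambda=-\lambda$ is a vertex of the base alcove. Then $y_\lambda=\tau$. The complement of the open orbit in $\ov M$ is closed and $K^\flat$-stable and misses $\tau$, so it is empty. Thus $\ov M$ is reduced and homogeneous, and $M$ is smooth.

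\subsection{The case {\rm(G3)}}
Smoothness in this case is due to Richarz \cite[Prop.~4.16]{Arz}. We show directly that $M\simeq\mathbb P^{2n}_O$. We have $E=L$ and $r=1$. Choose $\varpi$ with $\gamma\varpi=-\varpi$. The dual $N$ of the almost modular lattice has a basis $v_0,v_{\pm1},\dots,v_{\pm n}$ on which the only non-zero values of the hermitian form $h$, linear in the first variable, are
\[
h(v_0,v_0)=1,\qquad h(v_i,v_{-i})=-h(v_{-i},v_i)=\varpi^{-1}\quad(i>0).
\]
Take for $S$ the diagonal split torus. The two choices of $\mu$ give the same $\Lambda$, hence the same special fiber. So we may assume that $X$ is the space of lines in $N\otimes E$. Then $[v_1]=x_\nu$ for some $\nu\in W_0\mu$. Since $K$ preserves $N$ up to scalars, $\CG_O$ acts on $Y=\mathbb P(N)$ \cite[1.7.6]{BT}.

The group $K$ contains the image of the stabilizer of $N$ in ${\rm SU}(h)$. This stabilizer contains ${\rm Sp}_{2n}(O_F)$, acting on $v_{\pm1},\dots,v_{\pm n}$. For $c\in O_F$ it also contains the map which fixes the $v_i$ with $i\ne0,1$ and sends
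\[
v_1\longmapsto v_1+cv_0+\tfrac12\varpi c^2v_{-1},\qquad v_0\longmapsto v_0+\varpi cv_{-1}.
\]
So the orbit of $[v_1]$ in $Y_k$ contains every point other than $[v_0]$. By Lemma \ref{orbit}, $M$ and $Y$ agree in codimension one. The bundle $H_Y$ of Lemma \ref{proj} has positive degree on $X$, so it is ample on $Y$. That lemma, with $B=\Spec O$, gives $M=Y$.

\subsection{The cases {\rm(S2)--(S6)}}
The node $0\in\tilde K$ defines a reductive model $\CG_0$ of $G$, with flag scheme $\CX$. The group $K$ is the preimage of a parabolic subgroup $Q\subset\CG_{0,k}$ with Weyl group $W_K$. There are two $W_K$-orbits in $\Lambda$. They are distinguished by the first coordinate in (S2), (S4), (S6), and by the sum of the coordinates in (S3), (S5). So $r=2$, and $Q$ has two orbits on $\CX_k$. Let $Z$ be the closed one, and let
\[
q\colon Y\longrightarrow\CX
\]
be the blow-up of $\CX$ in $Z$, with exceptional divisor $D$. We claim that $M=Y$.

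Since $Z$ is a smooth subvariety of $\CX_k$, it is locally given by $\pi=c_1=\dots=c_s=0$, where the $c_i$ are part of a system of \'etale coordinates on $\CX$. The $\pi$-chart of $Y$ is smooth over $O$, and on the $c_i$-chart $\pi=c_i\cdot(\pi/c_i)$ is a product of two parameters. So $Y$ is semi-stable. Its special fiber has two components, $D$ and the strict transform of $\CX_k$. The flat group scheme $\CG$ acts on $\CX$ preserving $Z$, so it acts on $Y$.

Choose $\nu\in W\mu$ such that $x_\nu$ specializes into $Z$. The big cell of $\CX$ around $x_\nu$ is the product of the root groups of $\CG_0$ with $\langle\alpha,\nu\rangle=1$. Call their coordinates $c_\alpha$. In this cell, $Z$ is defined by $\pi=0$ and by $c_\alpha=0$ for the $\alpha$ which are not roots of $Q$. The root group of $\CG$ for $\alpha$ has coordinate $c_\alpha$ if $\alpha$ is a root of $Q$, and $c_\alpha/\pi$ otherwise. Hence the orbit map of $x_\nu$ identifies the product of these root groups of $\CG$ with the $\pi$-chart of $Y$. So the orbit of the specialization of $x_\nu$ is dense in $D$.

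By Lemma \ref{orbit}, the valuation ring of $D$ is a valuation ring of $M$. By (M4), so is that of $\CX_k$. As $r=2$, the models $M$ and $Y$ agree in codimension one. Apply Lemma \ref{proj} with $B=\CX$, and write $H_Y=(q^*H_0)(-mD)$. If $m\le0$, then $q_*H_Y^l=H_0^l$ and $M=\CX$, contradicting $r=2$. So $m>0$, the bundle $H_Y$ is ample relative to $q$, and $M=Y$.

\subsection{The case {\rm(S1)}}
The calculation here is classical, cf.\ \cite[\S4]{Go}. We may assume that $X$ is the space of lines in $F^n$. The facet $\ff$ is a periodic lattice chain with $r=\#\tilde K$ homothety classes. We can identify each lattice with $N=N_1\oplus\dots\oplus N_r$, where the $N_i$ are non-zero free $O$-modules, so that the $i$-th inclusion $\theta_i$ is multiplication by $\pi$ on $N_i$ and the identity on the other summands. Let
\[
Y\subset\prod\nolimits_{i\in\mathbb Z/r}\mathbb P(N)
\]
be the closed subscheme of lines $(\ell_i)$ with $\theta_i\ell_{i-1}\subset\ell_i$.

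Choosing generators $w_i$ of the $\ell_i$ defines a $\mathbb G_m^r$-torsor over $Y$. On it we have $\theta_iw_{i-1}=z_iw_i$ for unique functions $z_i$, and $z_1\cdots z_r=\pi$. Let $\xi_j$ be the $N_j$-component of $w_{j-1}$. The equations with $i\ne j$ say that the $N_j$-components of $w_{j-2},w_{j-3},\dots,w_{j-r}$ are
\[
z_{j-1}\xi_j,\quad z_{j-2}z_{j-1}\xi_j,\quad\dots,\quad\Bigl(\prod\nolimits_{i\ne j}z_i\Bigr)\xi_j.
\]
The $N_j$-component of the equation with $i=j$ then follows from $z_1\cdots z_r=\pi$. So the torsor is an open subscheme of
\[
\Spec O[z_1,\dots,z_r]/(z_1\cdots z_r-\pi)\times_O\mathbb A^n_O,
\]
and it contains the locus where no $\xi_j$ vanishes. Hence $Y$ is a semi-stable model whose special fiber has $r$ components.

Property (M4), applied to each vertex of $\ff$, gives a morphism $M\to\prod_i\mathbb P(N)$. By flatness it factors through $Y$. Both models have $r$ valuation rings, so they agree in codimension one. Lemma \ref{proj} with $B=Y$ gives $M=Y$. This completes the proof of Theorem \ref{main}. \qed

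\end{document}
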